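# Sharp thresholds and the power of interaction in locally private support recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of the support of a sparse mean under local differential privacy. For weak signals we find the thresholds for almost full and exact recovery, with exact constants, and the exact error exponents, with and without interaction. For all stronger signals we determine the sample complexity up to logarithmic factors. For Gaussian noise, interaction then saves a power of the dimension in an explicit parameter range. This sharpens the results of Butucea, Dubois and Saumard and confirms their conjecture that interaction helps.

## 1. Setting and previous results

User $i\le n$ holds $X^i=\theta+\xi^i\in\mathbb R^d$. The noise coordinates are i.i.d. with a fixed density $p=e^{-\phi}$, where $\phi$ is even and convex and $\phi'$ is $c_+$-Lipschitz. This is the setting of [1] with $\sigma=1$, without strong convexity. Write
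$$p_b=p(\cdot-b),\qquad \bar F(x)=\int_x^\infty p,\qquad \bar F_b=\bar F(\cdot-b),\qquad \mathrm{TV}_b=\tfrac12\int|p_b-p|.$$

Let $\Theta$ be the set of vectors with at most $s$ nonzero entries, each of modulus at least $a$. Let $\Theta^+$ be its nonnegative part. We call nonzero coordinates *signals* and the others *nulls*.

Each user releases one message $Z^i$, in a standard Borel space, through a channel satisfying $Q_i(\cdot|x)\le e^\alpha Q_i(\cdot|x')$ for all $x,x'$. We consider three classes of protocols, all allowing public randomness:

- **SI** (sequentially interactive): $Q_i$ may depend on earlier messages.
- **NI** (non-interactive, called "coordinate global" in [1]): it may not.
- **CL** (coordinate local): NI, with each $Q_i$ a product of $d$ channels of level $\alpha/d$, one per coordinate.

For each class, the minimax Hamming risk is
$$R_\bullet=\inf_{Q,\hat S}\ \sup_\theta\ \mathbb E_\theta|\hat S\,\triangle\operatorname{supp}\theta|\le s .$$
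Unless stated otherwise, our results hold for both $\Theta$ and $\Theta^+$. *Almost full recovery* means $R/s\to0$, and *exact recovery* means $R\to0$.

Throughout, $0<\alpha\le\alpha_0$ for an arbitrary constant $\alpha_0$, and
$$\omega=e^\alpha-1,\qquad L=\log(d/s).$$

**Previous results.** To my knowledge, the best results for this problem are those of Butucea, Dubois and Saumard [1].

- For NI exact recovery with $n\alpha^2\gg d\log d$, the critical amplitude has order $\sqrt{d\log d/(n\alpha^2)}$. The constant is undetermined.
- For NI almost full recovery, their bounds on the critical amplitude differ by a factor $s$.
- For CL, their bounds differ by a logarithmic factor.
- For large $a$, they show that $n\alpha^2\gtrsim d\log d$ suffices for NI exact recovery and that $n\alpha^2\gtrsim e^{-c_+a^2}d\log d$ is necessary.

They conjecture that interaction improves recovery.

Later, Acharya, Canonne, Sun and Tyagi [2,3] obtained constant-factor rates for the related problem of $\ell_2$ estimation of sparse means. For binary data they showed that interaction saves a factor up to $\log(d/s)$, and a polynomial factor under additional block structure. Larger separations are known for other problems, such as masked parities [4].

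Private Fisher information is known up to constants [5], and exactly for a one-dimensional Gaussian mean with $\alpha\le1$ [6]. Without privacy, the sharp recovery thresholds are in [7].

## 2. New results

For a unit vector $u$ of any finite dimension, put $Y_u=\sum_lu_l\phi'(\xi_l)$. Define $\kappa=\kappa(\alpha,p)$ by
$$\sqrt\kappa=\sup_u\ \sup_{1\le g\le e^\alpha}\frac{\mathbb E[gY_u]}{\mathbb Eg},\tag{1}$$
where $g$ ranges over random variables.

Since $\sup_g\mathbb E[g(Y_u-t)]=\omega\mathbb E(Y_u-t)_+-t$, the inner supremum is the unique zero $t$ of this expression. It is attained by $g=1+\omega1\{Y_u>t\}$. Also $\kappa\asymp\omega^2\asymp\alpha^2$: use $\mathbb E[gY_u]\le\omega\|\phi'(\xi_1)\|_2$ for one direction and $u=(1)$ for the other.

For standard Gaussian noise, $\kappa=t_\alpha^2$, where
$$t_\alpha=(e^\alpha-1)\,\mathbb E(G-t_\alpha)_+,\qquad G\sim N(0,1).$$
In particular $\kappa\sim\alpha^2/(2\pi)$ as $\alpha\to0$.

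In Theorems 1 and 2, $d\to\infty$, $s=o(d)$, and $n,s,a,\alpha$ may depend on $d$.

**Theorem 1 (no interaction).**

(a) Let $a\to0$ and $\lambda=n\kappa a^2/d$. Then
$$R_{\rm NI}/s=\big(1-\lambda/(2L)\big)_++o(1).\tag{2}$$
If $\liminf\lambda/(2L)>1$, then
$$\log(s/R_{\rm NI})\sim\mathcal E:=\frac{(\lambda-2L)^2}{8\lambda}.\tag{3}$$

(b) Let $\lambda=n(\alpha/d)^2\,\mathrm{TV}_a^2$. Consider $\Theta^+$ with any $a$, or $\Theta$ with $a\to0$. If $\limsup\lambda/(2L)<1$, then $R_{\rm CL}/s\to1$. If $\liminf\lambda/(2L)>1$, then (3) holds for $R_{\rm CL}$.

**Theorem 2 (interaction).** Let $a\to0$ and $\lambda=n\kappa a^2/d$. If $\lambda$ is bounded, then $\liminf R_{\rm SI}/s>0$. If $\lambda\to\infty$, then
$$\log(s/R_{\rm SI})\sim\lambda/2.$$

These theorems give the following critical values $\lambda^*$. For every fixed $\epsilon>0$, recovery is possible above $(1+\epsilon)\lambda^*$ and impossible below $(1-\epsilon)\lambda^*$.

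| | Almost full recovery | Exact recovery |
|---|---|---|
| NI and CL | $2\log(d/s)$ | $(\sqrt{2\log d}+\sqrt{2\log s})^2$ |
| SI | possible iff $\lambda\to\infty$ | $2\log s$, if $s\to\infty$ |

For the upper right entry, note that $\mathcal E=\log s$ at that value, and that $\mathcal E/\lambda$ increases for $\lambda>2L$.

Thus, for $s=o(d)$ in the regime $n\alpha^2\gg d\log d$ of [1], the critical amplitude for NI exact recovery is
$$a^*\sim\sqrt{\frac d{n\kappa}}\Big(\sqrt{2\log d}+\sqrt{2\log s}\Big).$$

Signals that do not tend to zero are governed by
$$N_{\rm NI}=\inf_{x\ge0}\frac{d\bar F(x)+s}{\bar F_a(x)^2},\qquad N_{\rm SI}=\inf_{x\ge0}\frac{d\bar F(x)+s\bar F_a(x)+1}{\bar F_a(x)^2}.$$

**Theorem 3 (strong signals).** Let $a\ge a_0>0$ and $1\le s\le d/2$. There are $c,C>0$, depending only on $p,a_0,\alpha_0$, such that:

1. For $\bullet\in\{\rm NI,SI\}$, if $n\alpha^2\ge CN_\bullet\log d$, then $R_\bullet\le1/d$.
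2. If $n\alpha^2\le cN_{\rm NI}$, then $R_{\rm NI}\ge s/100$.
3. If $n\alpha^2\le cN_{\rm SI}/\log d$, then $R_{\rm SI}\ge s/100$.

**Corollary 4 (polynomial separation).** Take standard Gaussian noise, $s\asymp d^{1-\beta}$ with $0<\beta\le1$, and $a=\sqrt{2\rho\log d}$ with $\rho>0$. For both kinds of recovery, the critical value of $n\alpha^2$ is $d^{\,\Psi_\bullet+o(1)}$. If $\rho\ge\beta$, then $\Psi_\bullet=1-\beta$. Otherwise
$$\Psi_\bullet=1-2\rho+(2\sqrt\rho-y_\bullet)_+^2,\qquad y_{\rm NI}=\sqrt\beta,\qquad y_{\rm SI}=\min\Big\{1,\frac{\beta+\rho}{2\sqrt\rho}\Big\}.$$
Hence $\Psi_{\rm SI}<\Psi_{\rm NI}$ exactly when $\beta<1$ and $\beta/4<\rho<\beta$.

For example, at $\beta=3/4$ and $\rho=1/3$, the bounds of [1] place the NI exponent in $[1/3,1]$. It equals $5/12=80/192$, and interaction lowers it to $73/192$. The reason is that large signals at unknown positions mask smaller ones. An interactive protocol can remove them first.

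Two limitations remain. Theorem 3 leaves logarithmic factors open, and for non-Gaussian noise $\kappa$ is given only by the variational formula (1).

## 3. Preliminaries

We prove lower bounds on $\Theta^+$ and, except in Theorem 1(b), upper bounds on $\Theta$.

**The noise.** Put $\ell_b=p_b/p$. By log-concavity, the hazard rate $p/\bar F$ is nondecreasing, and so is $\ell_b$ for $b\ge0$. Hence
$$\ell_b\le\bar F_b/\bar F,\qquad \ell_b\le1\ \text{ on }(-\infty,0].\tag{4}$$
Taylor's inequality gives $e^{t\phi'}p\le e^{c_+t^2/2}p_t$, so $\phi'(\xi_1)$ has all exponential moments. For $|b|\le1$ we have $|\log\ell_b|\le|b|(|\phi'|+c_+)$. Dominated convergence gives
$$(\ell_b-1)/b\to\phi'\quad\text{in }L^2(p)\quad\text{as } b\to0.\tag{5}$$
In particular, $\mathrm{TV}_b\le C\min(|b|,1)$.

**Channels.** Given the past, including the public randomness, let $q_i(z|x)$ be the density of $Q_i(\cdot|x)$ with respect to $\mu_i=Q_i(\cdot|0)$. Then
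$$e^{-\alpha}\le q_i\le e^\alpha,\qquad |q_i-1|\le\omega,\qquad q_i(z|x)\le e^\alpha q_i(z|x').$$
Exceptional null sets are harmless, since all data laws are equivalent to Lebesgue measure.

*Randomized response* reports a given sign with probability $e^\alpha/(1+e^\alpha)$ and its opposite otherwise. It multiplies means by $\tau=\tanh(\alpha/2)$.

**Testing.** For any event $A$, data processing gives
$$\mathrm{KL}(P\|P')\ge P(A)\log\frac1{P'(A)}-\log2.\tag{6}$$

Fix a protocol and selector with maximal risk $R\le s$. Let $M_S$ be the law of the transcript when $\theta=a1_S$. Let $\mathbb E_S$ denote expectation over one data vector under this parameter.

Choose $S$ uniformly among sets of size $s-1$, and then $j$ uniformly outside $S$. The set $S+j=S\cup\{j\}$ is uniform, and given this set, $j$ is uniform in it. Therefore
$$e_0:=\mathbb E\,M_S(j\in\hat S)\le\frac R{d-s+1},\qquad e_1:=\mathbb E\,M_{S+j}(j\notin\hat S)\le\frac Rs.\tag{7}$$

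The likelihood ratio is $dM_{S+j}/dM_S=\prod_i(1+r_{ij})$, where
$$r_{ij}=\frac{\mathbb E_S[q_i(z|X)(\ell_a(X_j)-1)]}{\mathbb E_S\,q_i(z|X)}\bigg|_{z=Z^i}.$$
Under $M_S$, $r_{ij}$ has mean zero given the past. Privacy gives $|r_{ij}|\le\omega\mathrm{TV}_a$ and $e^{-\alpha}\le1+r_{ij}\le e^\alpha$.

## 4. Lower bounds for Theorems 1 and 2

**Lemma 5.** If $a\to0$, then $\sum_{j\notin S}r_{ij}^2\le(1+o(1))\kappa a^2$, uniformly over $S$, channels and messages.

*Proof.* Let $u$ be a unit vector supported outside $S$. By (5) and independence,
$$\sum_ju_j(\ell_a(X_j)-1)=aY_u+W,\qquad \mathbb EW=0,\quad\|W\|_2=o(a),$$
uniformly in $u$. For fixed $z$, a multiple of $q_i(z|\cdot)$ takes values in $[1,e^\alpha]$. So (1) gives
$$\sum_ju_jr_{ij}\le a\sqrt\kappa+\omega\|W\|_2.$$
Maximize over $u$ and use $\sqrt\kappa\asymp\omega$. ∎

### Interactive protocols

Since $r_{ij}=o(1)$ uniformly,
$$\mathrm{KL}(M_S\|M_{S+j})=\sum_i\mathbb E_{M_S}[r_{ij}-\log(1+r_{ij})]\le(\tfrac12+o(1))\sum_i\mathbb E_{M_S}r_{ij}^2 .$$
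By Lemma 5, its average over $(S,j)$ is at most $(\frac12+o(1))\lambda$.

Apply (6) to the joint laws of $(S,j,\text{transcript})$ and the event $\{j\notin\hat S\}$. Since $e_0=o(1)$,
$$\log(s/R)\le(1+o(1))(\lambda/2+\log2).$$
This proves both risk lower bounds in Theorem 2.

### Non-interactive protocols

Condition on $S$, $j$ and the public randomness. Then $M_S=\bigotimes_iM_i$ is a product. Define
$$M^x=\bigotimes_i(1+xr_{ij})M_i\quad(0\le x\le1),\qquad v=\sum_i\int r_{ij}^2\,dM_i .$$
Thus $M^0=M_S$ and $M^1=M_{S+j}$. Lemma 5 gives $\mathbb Ev\le(1+o(1))\lambda$.

For CL protocols, only the $j$th factor of the channel enters $r_{ij}$, so $|r_{ij}|\le(e^{\alpha/d}-1)\mathrm{TV}_a=o(1)$. Then $v\le(1+o(1))\lambda$ always, with $\lambda$ as in part (b).

Let $x,y\in[0,1]$. The $i$th factor of $dM^y/dM^x$ is $1+(y-x)r_{ij}/(1+xr_{ij})$. Expanding the logarithm shows that, under $M^x$, the variable $\log(dM^x/dM^y)$ has mean at most $(\frac12+o(1))(x-y)^2v$ and variance at most $2v$. By Chebyshev's inequality, for every event $A$ and $K>0$,
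$$M^x(A)\le e^{(1/2+o(1))(x-y)^2v+K}M^y(A)+2v/K^2.\tag{8}$$
Now let $A=\{j\in\hat S\}$.

*Lower bound in (2).* The average of $\mathrm{KL}(M^1\|M^0)$ is at most $(\frac12+o(1))\lambda$. By (6) and (7),
$$(1-R/s)(L-o(1))-\log2\le(\tfrac12+o(1))\lambda .$$
Since $L\to\infty$, the claim follows.

*CL below the threshold.* Average (8) with $x=1$, $y=0$ and $K=L^{2/3}$. This gives $1-e_1=o(1)$, so $R/s\to1$.

*Risk lower bound in (3), for both classes.* Take $x=\frac12+L/\lambda$. Then
$$x^2\lambda/2-L=(1-x)^2\lambda/2=\mathcal E.\tag{9}$$
Fix $\epsilon>0$. By Markov's inequality, $v\le(1+\epsilon)\lambda$ with probability bounded away from zero.

On that event, use (8) with $K=\lambda^{2/3}$. One of $M^x(A)$ and $M^x(A^c)$ is at least $1/2$. So for large $d$,
$$M^0(A)\ge\tfrac14e^{-x^2\lambda/2-\epsilon\lambda}\qquad\text{or}\qquad M^1(A^c)\ge\tfrac14e^{-(1-x)^2\lambda/2-\epsilon\lambda}.$$
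By (7) and (9),
$$2R/s\ge\tfrac{d-s+1}{s}\,e_0+e_1\ge c_\epsilon e^{-\mathcal E-\epsilon\lambda}.$$
Since $\mathcal E\asymp\lambda\to\infty$ and $\epsilon$ is arbitrary, $\log(s/R)\le(1+o(1))\mathcal E$. ∎

## 5. Upper bounds for Theorems 1 and 2

By passing to subsequences, we may assume that $\alpha$ converges, possibly to zero.

**Proposition 6.** Let $a\to0$, $s=o(d)$ and $\lambda=n\kappa a^2/d$, and fix $\epsilon\in(0,\frac12)$. For large $d$ there are an NI protocol and statistics $T_j$ such that, for all $\theta\in\Theta$ and $x\in(0,1)$:

1. $\mathbb P(|T_j|\ge x)\le2e^{-x^2\lambda/2+\epsilon\lambda}$ for every null $j$.
2. $\mathbb P(|T_j|<x)\le e^{-(1-x)^2\lambda/2+\epsilon\lambda}$ for every signal $j$.
3. $\mathbb P(\min_{j\in A}|T_j|\ge x)\le2^{|A|}e^{-cx^2|A|\lambda}$ for every set $A$ of nulls, with $c=c(\alpha_0)>0$.

The mechanism adapts the spherical-cap randomizer of [8] to the score vector $\phi'(X)=(\phi'(X_j))_j$. It uses no public randomness.

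*Proof.* **The mechanism.** By (1), there are a fixed unit vector $u\in\mathbb R^k$ and a fixed $t$ such that, with $Y=Y_u$ and $w=\mathbb P(Y>t)\in(0,1)$,
$$\gamma:=\frac{\omega\,\mathbb E[Y;Y>t]}{1+\omega w}\quad\text{satisfies}\quad(1-\epsilon)\kappa\le\gamma^2\le\kappa$$
for large $d$. Indeed, it suffices to nearly maximize $\gamma/\omega$ at the limiting value of $\omega$. By symmetry we may take all $u_l>0$.

Let $\nu$ be the law of the vector in $\mathbb R^d$ obtained by placing $u_1,\dots,u_k$ at uniformly random distinct positions, with independent uniform signs. Put
$$w(x)=\nu\{z:\langle z,\phi'(x)\rangle>t\},\qquad\delta=(s/d)^{1/4}.$$
Define $\omega'>0$ by $(1+\omega')(1+2\delta\omega')=e^\alpha$, so that $\omega'\sim\omega$.

A user holding $x$ releases $Z$ with $\nu$-density
$$g(z,x)=\begin{cases}\dfrac{1+\omega'1\{\langle z,\phi'(x)\rangle>t\}}{1+\omega'w(x)}&\text{if }|w(x)-w|\le\delta,\\[2mm]1&\text{otherwise.}\end{cases}$$
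Once $\delta\le w$, all values of $g$ lie between $1/(1+\omega'(w+\delta))$ and $(1+\omega')/(1+\omega'(w-\delta))$. The ratio of these bounds is at most $e^\alpha$. So the channel is $\alpha$-private and $g\le e^\alpha$.

**Moments.** Changing one coordinate changes $w(x)$ by at most $k/d$. We have $\mathbb Ew(\xi)=w$, and the Efron–Stein inequality gives $\operatorname{Var}w(\xi)\le k^2/d$. Hence, conditionally on $X_j=y$, we have $|w(X)-w|\le\delta$ with probability $1-o(1)$, uniformly in $\theta,j,y$.

Fix $j$. Let $g_l(y)$ be the average of $g(z,X)$ over independent $z\sim\nu$ and $X$, given that $X_j=y$ and that $+u_l$ is placed at $j$. The other $k-1$ positions are nulls with probability $1-o(1)$. Thus, uniformly,
$$g_l(y)=1+\frac{\omega}{1+\omega w}\big(G_l(y)-w+o(1)\big),\qquad G_l(y)=\mathbb P(Y>t\mid\xi_l=y).\tag{10}$$
Changing the signs of both $z_j$ and $x_j$ leaves $g$ unchanged. Therefore
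$$\mathbb EZ_j=\sum_l\frac{u_l}{2d}\,\mathbb E[g_l(X_j)-g_l(-X_j)],\qquad \mathbb EZ_j^2=\sum_l\frac{u_l^2}{2d}\,\mathbb E[g_l(X_j)+g_l(-X_j)].$$

The function $H(y)=\frac12\sum_lu_l(G_l(y)-G_l(-y))$ is bounded, odd and nondecreasing. It satisfies $\mathbb E[H(\xi_1)\phi'(\xi_1)]=\mathbb E[Y;Y>t]$. So
$$m(b)=\mathbb EH(b+\xi_1)\big/\mathbb E[Y;Y>t]$$
is odd and nondecreasing, and $m(b)\sim b$ as $b\to0$ by (5). In particular $\mathrm{TV}_b\le C|m(b)|$ for all $b$.

The error term in (10) enters $\mathbb EZ_j$ through an odd function of $X_j$ with supremum norm $o(1)$. The expectation of this function is $o(1)\mathrm{TV}_{\theta_j}$. Also $|\mathbb EG_l(\pm X_j)-w|\le\mathrm{TV}_{\theta_j}$. Hence, uniformly in $\theta$,
$$\mathbb EZ_j=(1+o(1))\frac{\gamma\,m(\theta_j)}d,\qquad \mathbb EZ_j^2\le\frac{1+o(1)+C|m(\theta_j)|}d.\tag{11}$$
For nulls the mean is exactly zero.

**Tails.** Set $T_j=\frac d{n\gamma a}\sum_iZ_j^i$ and $\lambda'=n\gamma^2a^2/d\in[(1-\epsilon)\lambda,\lambda]$. We use $|Z_j|\le1$ and $e^y\le1+y+\frac12y^2e^{|y|}$.

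For a null, Chernoff's bound with parameter $h=x\gamma a=o(1)$ gives
$$\mathbb P(|T_j|\ge x)\le2e^{-(x^2-o(1))\lambda'/2}.$$

For $\theta_j\ge a$, take $h=(1-x)\gamma a$. Then $h^2m(\theta_j)=o(h\gamma\,m(\theta_j))$ and $m(\theta_j)\ge(1-o(1))a$. So (11) gives
$$d\log\mathbb Ee^{-hZ_j}\le-(1-o(1))h\gamma a+(1+o(1))h^2/2 .$$
Hence $\mathbb P(T_j<x)\le e^{-((1-x)^2-o(1))\lambda'/2}$. Negative signals are symmetric. This proves claims 1 and 2.

For claim 3, fix $\sigma\in\{\pm1\}^A$. The variable $\sum_{j\in A}\sigma_jZ_j$ is centered and bounded by $\sqrt k$. Its second moment is at most $e^\alpha|A|/d$, because $g\le e^\alpha$. Chernoff's bound with $h=x\gamma a/(2e^\alpha)$ gives
$$\mathbb P\Big(\sum_{j\in A}\sigma_jT_j\ge x|A|\Big)\le\exp\big(-x^2|A|\lambda'/(4e^\alpha)\big).$$
Sum over $\sigma$. ∎

### Completion of Theorem 1

For (3), select $\{j:|T_j|\ge\frac12+L/\lambda\}$. By (9), the risk is at most $3se^{-\mathcal E+\epsilon\lambda}$, and $\epsilon$ is arbitrary.

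For (2), by (3) and $R\le s$, it remains to treat subsequences with $\lambda/(2L)\to\eta\in(0,1]$. Choose a public uniformly random set of $d'=\lfloor(1-\epsilon)\eta d\rfloor$ coordinates. In dimension $d'$, (3) gives risk $o(s)$. Declare all other coordinates null. The total risk is at most $s(1-d'/d)+o(s)$, which proves (2).

For CL on $\Theta^+$, apply randomized response at level $\alpha/d$ to each $\operatorname{sgn}(X_j-a/2)$. The mean for a signal exceeds the known null mean by at least
$$\Delta=2\tanh(\alpha/2d)\,\mathrm{TV}_a,\qquad\text{and}\qquad n\Delta^2\sim\lambda.$$
Threshold the average at $(\frac12+L/\lambda)\Delta$ above the null mean. Hoeffding's inequality and (9) give (3).

On $\Theta$ with $a\to0$, use $\operatorname{sgn}X_j$ and absolute averages instead. The gap is then $\tanh(\alpha/2d)(1-2\bar F(a))\sim(\alpha/d)\,p(0)a\sim\Delta$. ∎

### Completion of Theorem 2

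We use successive elimination, as in [2,9]. Let $\lambda\to\infty$. Fix a small $\epsilon>0$, then a small $\eta>0$, and put $D=\lceil\eta d\rceil$.

**First stage.** Apply Proposition 6 to $\lfloor(1-\epsilon)n\rfloor$ users. Keep the $D$ coordinates with largest $|T_j|$.

A signal is lost only if its $|T_j|$ is below $\epsilon$, or if at least $D-s$ nulls reach $\epsilon$. For large $d$, this has probability at most
$$e^{-\lambda/2+3\epsilon\lambda}+4^de^{-c\epsilon^2(D-s)\lambda/2}\le2e^{-\lambda/2+3\epsilon\lambda}.$$

**Later rounds.** Put $n_0=\lfloor\epsilon n/(9D)\rfloor$, which tends to infinity. In round $l=1,2,\dots$, assign $ln_0$ fresh users to each remaining coordinate $j$. They apply randomized response to $\operatorname{sgn}X_j$.

The mean is zero for a null. For a signal it has modulus at least $\Delta'=\tau(1-2\bar F(a))\asymp\alpha a$. So thresholding the absolute average at $\Delta'/2$ misclassifies a coordinate with probability at most
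$$2e^{-ln_0\Delta'^2/8}\le2e^{-l\lambda},$$
provided $\eta$ is small enough.

If at most $4s$ coordinates remain, output this classification. It adds at most $8se^{-\lambda}$ to the risk.

Otherwise keep the half, rounded up, with the largest absolute averages. A correctly classified signal is dropped only if at least a quarter of the remaining coordinates are misclassified nulls. By Markov's inequality, each signal is therefore dropped in round $l$ with probability at most $10e^{-l\lambda}$.

These rounds use at most $n_0D\sum_ll(2/3)^{l-1}\le\epsilon n$ users. The total risk is at most $Cse^{-\lambda/2+3\epsilon\lambda}$, and $\epsilon$ is arbitrary. ∎

## 6. Proof of Theorem 3

### 6.1 Upper bounds

Choose $x$ attaining the relevant infimum within a factor 2. Set
$$\psi_j=\operatorname{sgn}(X_j)\,1\{|X_j|>x\},\qquad m_j=\mathbb E\psi_j.$$
Nulls have $m_j=0$ and $\mathbb E\psi_j^2=2\bar F(x)$.

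By the monotone hazard rate, for $b\ge a_0$,
$$\bar F(x+b)/\bar F(x-b)\le\bar F(a_0)/\bar F(-a_0)=:1-c_1<1.$$
So signals satisfy $|m_j|\ge c_1\bar F_a(x)$ and $\mathbb E\psi_j^2\le2|m_j|/c_1$.

Restrict $\psi$ to a set of active coordinates, and suppose that $\mathbb E\|\psi\|^2\le B$. We use a variant of the hemisphere mechanism of [10]. Each user draws a standard Gaussian vector $G$ and releases $Z=\sigma G$, where $\sigma$ is the randomized response to $\operatorname{sgn}\langle G,\psi\rangle$, with $\operatorname{sgn}0=1$. This is $\alpha$-private.

We have $\mathbb E[Z|\psi]=\tau\sqrt{2/\pi}\,\psi/\|\psi\|$, read as zero when $\psi=0$. By independence,
$$\mathbb EZ_j=\tau\sqrt{2/\pi}\;m_j\,\mathbb E\big(1+\|\psi_{-j}\|^2\big)^{-1/2}.$$
By Jensen's inequality, the last factor is at least $(1+B)^{-1/2}$. Also $|Z_j|=|G_j|$, so $Z_j$ is sub-Gaussian with an absolute constant.

Thus, for $0<m\le1$, thresholding the absolute averages from
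$$\frac{C(1+B)\log d}{\alpha^2m^2}\tag{12}$$
users selects every active $j$ with $|m_j|\ge m$, and no null. The failure probability is at most $d^{-K}$, where the constant $K$ can be made arbitrarily large by increasing $C$.

For NI, apply (12) once, with $B=2d\bar F(x)+s$ and $m=c_1\bar F_a(x)$.

For SI, use $m=2^{-l}$ in round $l=1,2,\dots$, and deactivate the coordinates selected. If the earlier rounds succeeded, all active coordinates have $|m_j|\le2^{1-l}$. So we may take
$$B=2d\bar F(x)+4s2^{-l}/c_1.$$
Stop after the first round with $2^{-l}\le c_1\bar F_a(x)$. The costs (12) sum geometrically to at most $CN_{\rm SI}\log d/\alpha^2$.

There are $O(\log d)$ rounds, since $\bar F_a(x)^{-2}\le2N_{\rm SI}\le Cd$. In both cases the risk is at most $1/d$ when $K$ is large. ∎

### 6.2 Two elementary bounds

First, for any SI protocol,
$$R\le s/4\quad\Longrightarrow\quad n\omega^2\ge s/8.\tag{13}$$
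To see this, take $\theta$ uniform on $\{0,a\}^s\times\{0\}^{d-s}$. Fano's inequality, applied to each coordinate, shows that the transcript carries at least $s(\log2-h_2(1/4))\ge s/8$ nats about $\theta$. Here $h_2$ is binary entropy. Given the past, each message carries at most $\sup_\theta\int(\mathbb E_\theta q_i-1)^2d\mu_i\le\omega^2$.

Second, if $\bar F_a^2\le K\bar F$ on $[0,y]$, then (4) gives
$$\int_{-\infty}^y\ell_a^2\,p\le1+K\int_0^y\frac p{\bar F}\le1+K\log\frac1{\bar F(y)}.\tag{14}$$

### 6.3 The non-interactive lower bound

Put $\zeta=s/(8d)$ and define $b>0$ by $\bar F(b)=\zeta$. If $a\ge b$, taking $x=b$ shows $N_{\rm NI}\le5s$, and (13) suffices. So assume $a<b$.

Let the $\theta_j$ be i.i.d., equal to $0,a,b$ with probabilities $1-2\zeta,\zeta,\zeta$. The entries equal to $b$ do the masking. Marginally, the $X_j$ are i.i.d. with density
$$\bar p=(1-2\zeta)p+\zeta p_a+\zeta p_b.$$
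Put $\Gamma=d/N_{\rm NI}$. Taking $x=0$ shows $\Gamma\ge1/4$.

**Step 1: one coordinate.** We claim that
$$J:=\int\frac{(p_a-p)^2}{\bar p}\le C\,\Gamma\log(1/\zeta).\tag{15}$$
Indeed,
$$J\le2+2\int_{-\infty}^b\ell_a^2\,p+\frac1\zeta\int_b^\infty\frac{p_a^2}{p_b}.$$
On $[0,b]$ we have $\bar F_a^2\le\Gamma(\bar F+8\zeta)\le9\Gamma\bar F$, so (14) bounds the first integral.

For the second, $p_a/p_b$ is nonincreasing. The monotone hazard rate gives
$$a\,p(b-a)/\bar F_a(b)\le\int_{b-a}^bp/\bar F\le\log(1/\zeta).$$
Hence
$$\int_b^\infty\frac{p_a^2}{p_b}\le\frac{p(b-a)}{p(0)}\bar F_a(b)\le\frac{\bar F_a(b)^2\log(1/\zeta)}{a_0\,p(0)}\le C\Gamma\zeta\log(1/\zeta).$$
This proves (15).

**Step 2: a user cannot identify the signals.** Let $\mathcal Kf=\mathbb E[f(X_1)|\theta_1]$. We claim that $\mathcal K$ has squared $L^2$ operator norm at most $7/8$ on mean-zero functions.

On $(-\infty,b]$, (4) gives $\ell_a,\ell_b\le1/\zeta$. So $\mathbb P(\theta_1=0|X_1)\ge1/4$ when $X_1\le b$. This event has probability at least $1/2$ given any value of $\theta_1$.

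Let $h=h(\theta_1)$, shifted so that $h(0)=0$. By Cauchy–Schwarz,
$$\operatorname{Var}(h|X_1)\ge\mathbb P(\theta_1=0|X_1)\,\mathbb E[h^2|X_1].$$
Therefore $\mathbb E\operatorname{Var}(h|X_1)\ge\frac18\mathbb Eh^2\ge\frac18\operatorname{Var}h$. Equivalently, $\operatorname{Var}\mathbb E[h|X_1]\le\frac78\operatorname{Var}h$. The claim follows by taking adjoints.

**Step 3: tensorization.** For bounded $f:\mathbb R^d\to\mathbb R$, put
$$D_jf=\mathbb E[f\mid\theta_j=a,\theta_{-j}]-\mathbb E[f\mid\theta_j=0,\theta_{-j}].$$
Let $f=\sum_{A\subseteq[d]}f_A$ be the Hoeffding decomposition in $L^2(\bar p^{\otimes d})$. Thus $f_A$ depends only on the coordinates in $A$ and has mean zero in each of them.

The operator $D_j$ is a tensor product. In coordinate $j$ it acts by $h\mapsto\int h\,(p_a-p)$, which kills constants and has squared norm $J$. In every other coordinate it acts by $\mathcal K$, which preserves constants and means.

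So $D_jf_A=0$ when $j\notin A$. The remaining $D_jf_A$ are orthogonal, with squared norms at most $J(7/8)^{|A|-1}\|f_A\|^2$. Since $k(7/8)^{k-1}\le8$,
$$\sum_j\mathbb E(D_jf)^2\le J\sum_A|A|(7/8)^{|A|-1}\|f_A\|^2\le8J\operatorname{Var}f.\tag{16}$$

**Step 4: testing.** Given the public randomness, the channels do not depend on $\theta$. This is where non-interactivity is used.

Let $M_{j,a}$ and $M_{j,0}$ be the transcript laws given $\theta_{-j}$, with $\theta_j=a$ and $\theta_j=0$ respectively. Apply (16) to $f=q_i(z|\cdot)$. Using $\mathrm{KL}\le\chi^2$ for each user,
$$\frac1d\sum_j\mathbb E\,\mathrm{KL}(M_{j,a}\|M_{j,0})\le\frac{8e^\alpha\omega^2nJ}d\le\frac{Cn\alpha^2\log(1/\zeta)}{N_{\rm NI}}.\tag{17}$$

The event $\mathcal G_j=\{\|\theta_{-j}\|_0\le s-1\}$ implies $\theta\in\Theta^+$. By Markov's inequality it has probability at least $3/4$. Choose $j$ uniformly and condition on $\mathcal G_j$. This multiplies the bound (17) by at most $4/3$.

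Let $e_0',e_1'$ be the average error probabilities of the test $1\{j\in\hat S\}$ in this experiment. Then
$$R\ge\tfrac34d\,[(1-2\zeta)e_0'+\zeta e_1'].$$
If $R\le s/100$, this gives $e_0'\le\zeta/8$ and $e_1'\le1/9$. By (6), the average divergence is then at least $\frac89\log(1/\zeta)$. Comparing with (17) gives $n\alpha^2\ge c'N_{\rm NI}$. ∎

### 6.4 The interactive lower bound

Write $N=N_{\rm SI}$. By (13), we may assume $N>64s$. Taking $x=0$ gives $N\le2d+8s$, so $d>28s$ and $N\le3d$.

**Lemma 7.** For bounded $h:\mathbb R\to\mathbb R$,
$$\Big(\int h\,(p_a-p)\Big)^2\le\frac{C\log d}N\Big[d\operatorname{Var}_ph+s\operatorname{Var}_{p_a}h+(\sup h-\inf h)^2\Big].$$

*Proof.* Assume $\int hp=0$, and put $\Delta=\int hp_a$. Let $y>0$ be the first point at which $d\bar F(y)=s\bar F_a(y)+1$.

On $[0,y]$ we have $\bar F_a^2\le2d\bar F/N$, and $\bar F(y)\ge1/d$. Cauchy–Schwarz and (14) give
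$$\Big(\int_{-\infty}^yhp_a\Big)^2\le\frac{Cd\log d}N\operatorname{Var}_ph .$$

Put $w=\bar F_a(y)$, so that $w^2\le2(sw+1)/N$. If $sw\le1$, then
$$\Big|\int_y^\infty hp_a\Big|\le w\|h\|_\infty\le\frac{2(\sup h-\inf h)}{\sqrt N}.$$
Otherwise $w\le4s/N\le1/16$, and
$$\Big|\int_y^\infty hp_a\Big|\le w|\Delta|+\sqrt{w\operatorname{Var}_{p_a}h}.$$
Absorb $w|\Delta|$ into $|\Delta|$ to conclude. ∎

Return to the pair $(S,j)$ of Section 3. We refine the coordinate-averaging method of [2] by charging the two variances in Lemma 7 to different transcript laws.

Given the past, define for any support $A$
$$V_{ij}(A)=\int\operatorname{Var}_A\big(\mathbb E_A[q_i(z|X)\mid X_j]\big)\,d\mu_i(z).$$
The coordinates are independent, so Bessel's inequality gives, for every past,
$$\sum_jV_{ij}(A)\le\int\operatorname{Var}_Aq_i(z|X)\,d\mu_i(z)\le\omega^2.\tag{18}$$

The function $h(y)=\mathbb E_A[q_i(z|X)\mid X_j=y]$ is the same for $A=S$ and $A=S+j$. Lemma 7 therefore gives
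$$\delta_i:=\int(\mathbb E_{S+j}q_i-\mathbb E_Sq_i)^2d\mu_i\le\frac{C\log d}N\big[dV_{ij}(S)+sV_{ij}(S+j)+\omega^2\big].\tag{19}$$

Let $\Lambda_i=\prod_{i'\le i}(1+r_{i'j})$. Let $f(t)=(t-1)^2/(t+1)$, so that $f''(t)=8/(1+t)^3$.

Under $M_S$, given the past, $r_{ij}$ has mean zero and second moment at most $e^\alpha\delta_i$. Also $1+r_{ij}\ge e^{-\alpha}$. Taylor's formula gives
$$\mathbb E_{M_S}[f(\Lambda_i)-f(\Lambda_{i-1})\mid\text{past}]\le\frac{C\Lambda_{i-1}^2}{(1+\Lambda_{i-1})^3}\,\delta_i\le C\min(1,\Lambda_{i-1})\,\delta_i .$$

Insert (19). Bound the minimum by $\Lambda_{i-1}$ on the middle term, which changes the measure to $M_{S+j}$. Bound it by $1$ on the other two terms. Cauchy–Schwarz gives $2\,\mathrm{TV}(M_S,M_{S+j})^2\le\mathbb E_{M_S}f(\Lambda_n)$, so
$$\mathrm{TV}(M_S,M_{S+j})^2\le\frac{C\log d}N\sum_i\Big[d\,\mathbb E_{M_S}V_{ij}(S)+s\,\mathbb E_{M_{S+j}}V_{ij}(S+j)+\omega^2\Big].$$

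Given $S$, the index $j$ is uniform on more than $d/2$ values. Given $S+j$, it is uniform on $s$ values. Averaging and using (18),
$$\mathbb E\,\mathrm{TV}(M_S,M_{S+j})^2\le Cn\omega^2\log d/N .$$
By (7), $\mathbb E\,\mathrm{TV}(M_S,M_{S+j})\ge1-2R/s$. Thus $R\le s/100$ forces $n\alpha^2\ge c'N/\log d$. ∎

## 7. Proof of Corollary 4

Put $x=y\sqrt{2\log d}$ and $z=(y-\sqrt\rho)_+$. Gaussian tail bounds give $\bar F(x)=d^{-y^2+o(1)}$ and $\bar F_a(x)=d^{-z^2+o(1)}$, uniformly for bounded $y$. Only bounded $y$ matter, because $N_\bullet\le Cd$. By Theorem 3,
$$\Psi_{\rm NI}=\min_{y\ge0}\max\{1-y^2+2z^2,\ 1-\beta+2z^2\},$$
$$\Psi_{\rm SI}=\min_{y\ge0}\max\{1-y^2+2z^2,\ 1-\beta+z^2,\ 2z^2\}.$$

If $\rho\ge\beta$, both equal $1-\beta$, attained at $y=\sqrt\rho$.

Suppose $\rho<\beta$. The first term decreases until $y=2\sqrt\rho$ and increases afterwards. For $y\ge\sqrt\rho$ it equals $1-2\rho+(2\sqrt\rho-y)^2$. It is the largest term exactly when $y\le y_\bullet$, and the other terms are nondecreasing. So the minimum is attained at $y=\min(2\sqrt\rho,y_\bullet)$, which gives the formula.

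Finally, for $\rho<\beta$ we have $y_{\rm SI}>y_{\rm NI}$ exactly when $\beta<1$. This changes the exponent exactly when $2\sqrt\rho>\sqrt\beta$. ∎
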